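\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\St}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\Ek}{\mathcal E_{\rm kin}}
\newcommand{\Ei}{\mathcal E_{\rm int}}
\newcommand{\Ev}{\mathcal E_{\rm vol}}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Lie}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Div}{div}
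\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Weak-strong uniqueness for vortex sheets with surface tension:\\ a sharp curvature criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two incompressible inviscid fluids that slide along each other on an interface with surface tension. We prove that a measure-valued solution coincides with the strong solution having the same data, provided the maximal curvature of its interface is integrable in time. The dimension, the densities, the vorticities and the velocity jump are arbitrary, and no derivative of the weak velocity is assumed to exist. As a consequence, weak-strong uniqueness holds without any curvature assumption if the velocity is H\"older continuous with exponent above $1/2$ in each fluid. The criterion is sharp: every flat vortex sheet is the initial datum of infinitely many energy conserving weak solutions whose interface is smooth for $t>0$, with curvature at most $C/t$.
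\end{abstract}

{\bf Key words.} Euler equations, vortex sheet, surface tension, measure-valued solutions, weak-strong uniqueness, convex integration.
\medskip

{\bf AMS subject classifications.} 35Q31, 35R35, 35A02, 76B45, 76B47.

\section{Introduction}

We study two immiscible, incompressible and inviscid fluids separated by an interface with surface tension. They fill a connected open subset $\Omega$ of a flat torus of dimension $d\ge2$, with smooth and possibly empty boundary. This covers bounded containers, periodic channels and the torus itself. At time $t$ the fluids occupy open sets $\Omega^\pm(t)$, whose common boundary $\Gamma(t)$ is a compact embedded hypersurface in $\Omega$. The density $\vr$ equals a constant $\vr_\pm>0$ in $\Omega^\pm(t)$. We denote by $n$ the unit normal pointing out of $\Omega^+(t)$ on $\Gamma(t)$, and out of $\Omega$ on $\de\Omega$. The normal velocity of the interface is $V$ and its mean curvature is $\kappa=\Div_\Gamma n$. For $T>0$ we put
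\[
Q^\pm=\bigcup_{t\in(0,T)}\{t\}\times\Omega^\pm(t),\qquad \Sigma=\bigcup_{t\in[0,T]}\{t\}\times\Gamma(t).
\]
The velocities $u^\pm$ and the pressures $p^\pm$ satisfy
\begin{equation}\label{euler}
\left\{
\begin{array}{ccl}
\vr_\pm\big(\de_tu^\pm+(u^\pm\cdot\nabla)u^\pm\big)+\nabla p^\pm=\vr_\pm g,\quad \Div u^\pm=0&\text{in}&Q^\pm,\\[2pt]
u^+\cdot n=u^-\cdot n=V,\quad p^+-p^-=\sigma\kappa&\text{on}&\Sigma,\\[2pt]
u^\pm\cdot n=0&\text{on}&(0,T)\times\de\Omega,\\[2pt]
\Omega^\pm(0)=\Omega_0^\pm,\quad u^\pm(0)=u_0&\text{in}&\Omega^\pm_0.
\end{array}
\right.
\end{equation}
Here $\sigma>0$ is the surface tension and $g\in C^\infty([0,T]\times\overline\Omega;\R^d)$ is a given force, for instance gravity. The tangential velocity may jump across $\Gamma(t)$, so the interface is a vortex sheet.

\subsection{Discussion and main results}

A \emph{strong solution} $(\Gamma_s,U^\pm,P^\pm)$ on $[0,T]$ consists of a smooth family of interfaces $\Gamma_s(t)$, with phases $\Omega_s^\pm(t)$, and of velocities and pressures that are smooth on the closure of each phase and satisfy \eqref{euler} pointwise.

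A \emph{measure-valued solution} $(\Gamma,u,R)$ consists of an interface of class $C^{1,\alpha}$ for some $\alpha>0$, a velocity of finite energy and a Reynolds stress $R\ge0$. It satisfies the equations in the weak sense, together with the energy inequality. Near the interface $u$ and $R$ are bounded, and their normal components have the strong traces $V$ and $0$. A \emph{weak solution} is one with $R=0$. The precise formulation is Definition \ref{mvs}. We write
\[
K(t)=\|\mathrm{II}\|_{L^\infty(\Gamma(t))},
\]
where $\mathrm{II}$ is the second fundamental form, and $K(t)=\infty$ if $\Gamma(t)$ is not of class $C^{1,1}$. Our main result is the following criterion.

\begin{Theorem}\label{thm:wsu}
Let $(\Gamma_s,U^\pm,P^\pm)$ be a strong solution and $(\Gamma,u,R)$ a measure-valued solution of \eqref{euler} on $[0,T]$, with the same initial data. Assume that
\begin{equation}\label{crit}
\int_0^TK(t)\,dt<\infty.
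\end{equation}
Then $\Gamma(t)=\Gamma_s(t)$ for all $t\in[0,T]$, $R=0$, and $u=U^\pm$ a.e. in $Q^\pm$.
\end{Theorem}

Condition \eqref{crit} can be traded for a condition on the velocity alone.

\begin{Theorem}\label{thm:holder}
Let $(\Gamma,u)$ be a weak solution of \eqref{euler} such that, for both signs,
\begin{equation}\label{holder}
\operatorname*{ess\,sup}_{t\in(0,T)}\|u(t)\|_{C^\gamma(\Omega^\pm(t))}<\infty\qquad\text{for some }\gamma\in(\tfrac12,1).
\end{equation}
Then $K$ is bounded on $[0,T]$. Hence $(\Gamma,u)$ coincides with the strong solution having the same data, for as long as the latter exists.
\end{Theorem}

Our last result shows that \eqref{crit} is sharp.

\begin{Theorem}\label{thm:non}
Let $\T=\R/2\pi\mathbb Z$, $\Omega=\T^{d-1}\times(-1,1)$ and $g=0$. Consider the flat vortex sheet
\begin{equation}\label{flat}
\Omega_0^\pm=\{\mp x_d>0\},\qquad u_0=a_\pm e_1\ \text{ in }\Omega_0^\pm,\qquad a_+\ne a_-,
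\end{equation}
which is a stationary strong solution. For all $\vr_\pm,\sigma,T>0$ and every $\alpha\in(0,1)$, there are infinitely many bounded weak solutions with the data \eqref{flat} and the following properties.
\begin{itemize}
\item[(i)] The interface is of class $C^{1,\alpha}$. For $t>0$ it is a smooth graph, and $K(t)\le C/t$.
\item[(ii)] The velocity of each fluid is continuous at every point of $\Sigma$. For $t>0$ the pressure of each fluid is continuous up to the interface, and the conditions on $\Sigma$ in \eqref{euler} hold pointwise.
\item[(iii)] The total energy equals its initial value for a.e. $t\in(0,T)$.
\end{itemize}
\end{Theorem}

Thus $L^1(0,T)$ cannot be replaced by weak $L^1$ in \eqref{crit}. Likewise, a uniform $C^{1,1}$ bound on the interface gives uniqueness, while a uniform $C^{1,\alpha}$ bound does not, for any $\alpha<1$ and however large the surface tension is. We do not know whether the exponent $1/2$ in Theorem \ref{thm:holder} is optimal, and we do not address the global existence of weak solutions for general data.

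\emph{Without surface tension}, vortex sheets are ill-posed because of the Kelvin--Helmholtz instability, see Caflisch and Orellana \cite{CO}. Using the method of De Lellis and Sz\'ekelyhidi \cite{DS}, Sz\'ekelyhidi \cite{Sz} showed that the flat sheet has infinitely many weak solutions satisfying the energy inequality. Mengual and Sz\'ekelyhidi \cite{MS} extended this to curved sheets. \emph{With surface tension} the problem is locally well-posed. This was proved by Ambrose \cite{Am} and by Ambrose and Masmoudi \cite{AM} for irrotational fluids, see also Lannes \cite{La}. Flows with vorticity were treated by Cheng, Coutand and Shkoller \cite{CCS} and by Shatah and Zeng \cite{SZ}. These works prove uniqueness within Sobolev classes in which the velocities are Lipschitz up to the interface. To our knowledge, it was not known whether surface tension also restores uniqueness among weak solutions.

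The relative energy method goes back to Dafermos \cite{Da}. For one ideal fluid, Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS} used it to prove weak-strong uniqueness for the measure-valued solutions of DiPerna and Majda \cite{DM}. The effect of a fixed wall is studied in \cite{BSW,Wi}. Two results on moving boundaries are closest to ours. Fischer and Hensel \cite{FH} proved weak-strong uniqueness for two \emph{viscous} fluids with surface tension, where the velocity is continuous across the interface. We use their interface functionals and their computation for the capillary terms. Their theorem needs no curvature assumption, and Theorem \ref{thm:non} shows that its inviscid analogue is false. Caggio, Kreml, Ne\v casov\'a, Roy and Tang \cite{CKNRT} treated an inviscid fluid slipping along a \emph{rigid} body. As in their proof, we modify the strong solution into a discontinuous test function whose normal components match on the boundary of the weak solution. They do this by a change of variables governed by finitely many parameters. For a free interface such a change of variables loses derivatives.

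The difficulty comes from the jump $J=U^+-U^-$. Formally, the relative energy inequality contains the term
\begin{equation}\label{drag}
\int_0^\tau\!\!\int_{\Gamma(t)}(p^+-P^+)\,J\cdot n,
\end{equation}
the work of the form drag, and the energy does not control the trace of the pressure. We correct $J$ by a harmonic gradient, which makes it tangent to $\Gamma(t)$. The time derivative of this corrector is one derivative too rough for a direct estimate, but its leading contribution is exactly the boundary term of a Rellich identity. What remains is a logarithmic loss, which we handle as Yudovich did in \cite{Yu}. In the proof of Theorem \ref{thm:non}, the same term \eqref{drag} is the source of energy. A pressure in phase with the slope of a wave transfers momentum from one fluid to the other, as in Jeffreys' theory of wind waves \cite{Je}. We let this happen on capillary waves whose length tends to zero as $t\to0$.

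Section \ref{s:def} contains the definition of measure-valued solutions. Theorems \ref{thm:wsu} and \ref{thm:holder} are proved in Section \ref{s:wsu}, and Theorem \ref{thm:non} in Section \ref{s:non}. The proofs of three auxiliary lemmas are given in Section \ref{s:app}.

\section{Measure-valued solutions}\label{s:def}

We omit the differentials in most integrals, and we write $(\nabla Z)_{ij}=\de_jZ_i$ and $D_u=\de_t+u\cdot\nabla$. In a bracket $[\,\cdot\,]_0^\tau$, the value of $u$ at time zero is $u_0$.

We say that the interface is \emph{of class $C^{1,\alpha}$} if $\Omega^\pm(t)=\{\pm\Phi(t,\cdot)>0\}$, where
\begin{equation}\label{Phi}
\Phi\in C^1([0,T]\times\overline\Omega),\quad \sup_t\|\nabla\Phi(t)\|_{C^\alpha}<\infty,\quad \Phi\neq0\text{ on }\de\Omega,\quad \nabla\Phi\ne0\text{ on }\Sigma=\{\Phi=0\}.
\end{equation}
Then $n=-\nabla\Phi/|\nabla\Phi|$ and $V=\de_t\Phi/|\nabla\Phi|$ on $\Sigma$. We extend $n$ and $V$ continuously to a neighborhood of $\Sigma$ and put $\Sigma_\delta=\{(t,x):\dist(x,\Gamma(t))<\delta\}$.

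\begin{Definition}\label{mvs}
A triple $(\Gamma,u,R)$ is a measure-valued solution of \eqref{euler} on $[0,T]$ if the following holds.
\begin{enumerate}
\item The interface is of class $C^{1,\alpha}$ for some $\alpha\in(0,1)$, and $\Omega^\pm(0)=\Omega_0^\pm$. Moreover $u\in L^\infty(0,T;L^2(\Omega))$, and $R\in L^\infty_{weak-*}(0,T;\mathcal M(\overline\Omega))$ takes values in the symmetric positive semidefinite matrices.
\item For a.e. $t$ and all $\theta\in C^1(\overline\Omega)$,
\begin{equation}\label{cont}
\int_{\Omega^\pm(t)}u\cdot\nabla\theta=\pm\int_{\Gamma(t)}V\theta.
\end{equation}
\item For a.e. $\tau$ and all divergence free $\varphi\in C^1([0,T]\times\overline\Omega;\R^d)$ tangent to $\de\Omega$,
\begin{equation}\label{mom}
\Big[\int_\Omega\vr u\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\big(\vr u\cdot D_u\varphi+\vr g\cdot\varphi+\nabla\varphi:R\big)-\sigma\int_0^\tau\!\!\int_{\Gamma(t)}(\I-n\otimes n):\nabla\varphi.
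\end{equation}
\item For a.e. $\tau$,
\begin{equation}\label{energy}
\Big[\int_\Omega\frac12\vr|u|^2+\sigma\mathcal H^{d-1}(\Gamma)\Big]_0^\tau+\frac12\int_\Omega\tr R(\tau)\le\int_0^\tau\!\!\int_\Omega\vr g\cdot u.
\end{equation}
\item For some $\delta_0>0$, both $u$ and $R$ are bounded functions on $\Sigma_{\delta_0}$, and
\begin{equation}\label{trace}
\lim_{\delta\to0}\frac1\delta\int_{\Sigma_\delta}\big(|u\cdot n-V|+|Rn|\big)=0.
\end{equation}
\end{enumerate}
Integrals against $R$ are always taken over the closure of the domain. If $R=0$, we call $(\Gamma,u)$ a weak solution.
\end{Definition}

\begin{Remark}
In the language of Young measures, $u$ is the barycenter, and $R$ is the sum of $\vr$ times the covariance and the concentration defect. Only these two quantities enter the equations.
\end{Remark}

\begin{Remark}
Since $|\Sigma_\delta|\le C\delta$, condition \eqref{trace} does not depend on the extensions of $n$ and $V$. For weak solutions it says that the boundary condition $u^\pm\cdot n=V$ is attained strongly. It follows from \eqref{cont} if $u$ is continuous at $\Sigma$ from each side, or if \eqref{holder} holds. Similar conditions are used at fixed walls in \cite{BTW,DN}. Some such condition is necessary, because \eqref{mom} alone allows friction between the fluids, see Remark \ref{r:friction}.
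\end{Remark}

By \eqref{cont} and the Reynolds transport theorem,
\begin{equation}\label{transport}
\Big[\int_{\Omega^\pm(t)}\theta\Big]_0^\tau=\int_0^\tau\!\!\int_{\Omega^\pm(t)}D_u\theta\qquad\text{for }\theta\in C^1([0,T]\times\overline\Omega).
\end{equation}

\section{Weak-strong uniqueness}\label{s:wsu}

In Sections \ref{ss:rel}--\ref{ss:proof} we work under the hypotheses of Theorem \ref{thm:wsu}. The constants may depend on the two solutions, but not on time or on the parameters $m$ and $\delta$ introduced below.

\subsection{Relative energy}\label{ss:rel}

We extend $P^\pm$ and $U^\pm$ smoothly to $[0,T]\times\overline\Omega$ in such a way that $U^\pm$ are divergence free and tangent to $\de\Omega$. To do so, take a smooth extension of $U^+$ that vanishes near $\de\Omega\cap\de\Omega_s^-$. Its divergence is supported in $\overline{\Omega_s^-}$. It has zero mean on each component of $\Omega_s^-$, because $U^+$ and $U^-$ have the same normal component on $\Gamma_s$. It can therefore be removed by the Bogovski\u\i\ operator \cite{CM}, transported from $\Omega_s^-(0)$ by the flow of $U^-$. The same argument applies to $U^-$. The field
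\[
J=U^+-U^-
\]
is then divergence free and tangent to $\Gamma_s$ and $\de\Omega$.

Let $b(t,\cdot)$ be the signed distance to $\Gamma_s(t)$, negative in $\Omega_s^+(t)$. Fix $r_0<1$ such that the set $\{|b|\le2r_0\}$ does not meet $\de\Omega$ and $b$ is smooth on it. Following \cite{FH}, we put
\[
\xi=\chi_0(b)\nabla b,\qquad\beta=\chi_1(b).
\]
Here $\chi_0\in C_c^\infty(-r_0,r_0)$ is even, $\chi_0(0)=1$, and $0\le\chi_0(r)\le1-r^2$ for $|r|\le r_0$. The function $\chi_1$ is smooth, odd and nondecreasing, equal to $r$ near $0$ and constant for $r\ge r_0$. Every smooth function that vanishes on $\Gamma_s$ is $O(|\beta|)$. For every unit vector $n$,
\begin{equation}\label{coerc}
1-\xi\cdot n=\tfrac12|n-\xi|^2+\tfrac12(1-|\xi|^2)\ge c\big(|n-\xi|^2+\beta^2\big).
\end{equation}

Let $D\subset\Omega$ be an open set whose boundary consists of a compact $C^1$ hypersurface $S\subset\Omega$ and of some components of $\de\Omega$. With $n$ its outer normal, we define
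\[
\Ei[D]=\sigma\int_S(1-\xi\cdot n),\qquad \Ev[D]=\int_D\beta-\int_{\Omega_s^+}\beta=\int_{D\triangle\Omega_s^+}|\beta|.
\]
We omit the argument when $D=\Omega^+(t)$. With $w=u-U^\pm$ in $\Omega^\pm(t)$, the relative energy is
\[
\E=\Ek+\Ei+\Ev,\qquad \Ek=\frac12\int_\Omega\big(\vr|w|^2+\tr R\big).
\]

\begin{Lemma}\label{l:coerc}
Let $q$ be a smooth function vanishing on $\Gamma_s$. Let $Y$ be a smooth divergence free field tangent to $\Gamma_s$ and $\de\Omega$. Then
\begin{align}
\|q\|_{H^1(S)}&\le C\,\Ei[D]^{1/2},\label{qest}\\
\Big|\int_DY\cdot\nabla\psi\Big|&\le\big(\mu\,\Ei[D]^{1/2}+C_\mu\Ev[D]^{1/2}\big)\|\nabla\psi\|_{L^2(D)}\label{Yest}
\end{align}
for all $\psi\in H^1(D)$ and $\mu>0$. The constants depend on $D$ only through its Lipschitz character.
\end{Lemma}

\begin{proof}
We have $q=O(|\beta|)$ and $\nabla q=(\xi\cdot\nabla q)\xi+O(|\beta|)$. The tangential gradient of $q$ on $S$ is thus $O(|n-\xi|+|\beta|)$, and \eqref{qest} follows from \eqref{coerc}. In the same way, $Y\cdot\xi=O(|\beta|)$ gives $\|Y\cdot n\|_{L^2(S)}\le C\Ei[D]^{1/2}$.

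Subtracting from $\psi$ its mean on each component of $D$ changes neither side of \eqref{Yest}. We can then extend $\psi$ to the torus with $\|\psi\|_{H^1}\le C\|\nabla\psi\|_{L^2(D)}$. Let $\psi_r$ be its mollification at scale $r$. Since $Y$ is tangent to $\de\Omega_s^+$,
\[
\int_DY\cdot\nabla\psi=\int_S(\psi-\psi_r)\,Y\cdot n+\int_\Omega(\mathbf 1_D-\mathbf 1_{\Omega_s^+})\,Y\cdot\nabla\psi_r.
\]
By the trace inequality $\|f\|^2_{L^2(S)}\le C\|f\|_{L^2}\|f\|_{H^1}$, the first term is at most $Cr^{1/2}\|\psi\|_{H^1}\Ei[D]^{1/2}$. The second is at most $C_r\|\psi\|_{H^1}|D\triangle\Omega_s^+|$. Finally, $|D\triangle\Omega_s^+|\le C\lambda+\lambda^{-1}\Ev[D]$ for all $\lambda>0$, so $|D\triangle\Omega_s^+|\le C\Ev[D]^{1/2}$. We conclude by choosing $r$ small.
\end{proof}

By \eqref{cont}, $V-U^\pm\cdot n$ is the normal trace of the divergence free field $w|_{\Omega^\pm}$. Its norm in $H^{-1/2}(\Gamma)$ is therefore at most $C\Ek^{1/2}$, and \eqref{qest} gives
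\begin{equation}\label{dual}
\Big|\int_\Gamma(V-U^\pm\cdot n)\,q\Big|\le C\E\qquad\text{for each smooth $q$ vanishing on }\Gamma_s.
\end{equation}

The residual $F^\pm=\vr_\pm(\de_tU^\pm+(U^\pm\cdot\nabla)U^\pm-g)+\nabla P^\pm$ vanishes in $\Omega_s^\pm$. Hence, in $\Omega^\pm(t)$,
\begin{equation}\label{res}
\vr_\pm(D_uU^\pm-g)=F^\pm-\nabla P^\pm+\vr_\pm(w\cdot\nabla)U^\pm,\qquad\int_{\Omega^\pm}|F^\pm|^2\le C\Ev.
\end{equation}
For a smooth field $Z$ and a given time $\tau$, we introduce the momentum balance of each fluid,
\begin{equation}\label{Bdef}
\B^\pm[Z]=\Big[\int_{\Omega^\pm}\vr_\pm u\cdot Z\Big]_0^\tau-\int_0^\tau\!\!\int_{\Omega^\pm}\big(\vr_\pm u\cdot D_uZ+\vr_\pm g\cdot Z+\nabla Z:R\big).
\end{equation}
The weak form of the work \eqref{drag} is
\[
\W(\tau)=-\B^+[J]-\int_0^\tau\!\!\int_{\Omega^+}J\cdot\nabla P^+.
\]

\begin{Proposition}\label{p:rel}
For a.e. $\tau\in(0,T)$,
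\[
\Ev(\tau)\le C\int_0^\tau\E,\qquad \Ek(\tau)+\Ei(\tau)\le\W(\tau)+C\int_0^\tau\E.
\]
\end{Proposition}

\begin{proof}
The function $\de_t\beta+U^+\cdot\nabla\beta$ vanishes on $\Gamma_s$. The first inequality thus follows from \eqref{dual} and
\[
\frac{d}{dt}\Ev=\int_\Omega(\mathbf 1_{\Omega^+}-\mathbf 1_{\Omega_s^+})(\de_t\beta+U^+\cdot\nabla\beta)+\int_\Gamma(V-U^+\cdot n)\beta.
\]

For the second, we expand $|w|^2$ and use \eqref{Bdef} with $Z=U^\pm$ and \eqref{transport} with $\theta=\frac12|U^\pm|^2$:
\begin{multline*}
\Big[\int_{\Omega^\pm}\frac{\vr_\pm}2|w|^2\Big]_0^\tau=\Big[\int_{\Omega^\pm}\frac{\vr_\pm}2|u|^2\Big]_0^\tau-\int_0^\tau\!\!\int_{\Omega^\pm}\vr_\pm g\cdot u-\B^\pm[U^\pm]\\
-\int_0^\tau\!\!\int_{\Omega^\pm}\big(\vr_\pm w\cdot(D_uU^\pm-g)+\nabla U^\pm:R\big).
\end{multline*}
Put $A=\nabla U^-$. The momentum equation with $\varphi=U^-$ gives
\[
\B^+[U^+]+\B^-[U^-]=\B^+[J]+\sigma\int_0^\tau\!\!\int_\Gamma n\cdot An,
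\]
and \eqref{cont} gives
\[
\sum_\pm\int_{\Omega^\pm}w\cdot\nabla P^\pm=\int_\Gamma(V-U^-\cdot n)(P^+-P^-)-\int_{\Omega^+}J\cdot\nabla P^+.
\]
Moreover,
\[
\frac d{dt}\int_\Gamma\xi\cdot n=\frac d{dt}\int_{\Omega^+}\Div\xi=\int_\Gamma(n\cdot\de_t\xi+V\Div\xi).
\]
Combining these four identities with \eqref{energy} and \eqref{res}, we obtain
\begin{multline}\label{rel1}
\Ek(\tau)+\Ei(\tau)\le\W(\tau)+C\int_0^\tau\E+\int_0^\tau\!\!\int_\Gamma(V-U^-\cdot n)(P^+-P^--\sigma\Div\xi)\\
-\sigma\int_0^\tau\!\!\int_\Gamma\big(n\cdot An+n\cdot\de_t\xi+(U^-\cdot n)\Div\xi\big).
\end{multline}
The function $P^+-P^--\sigma\Div\xi$ vanishes on $\Gamma_s$, so \eqref{dual} applies to the third term on the right.

The last term is treated as in \cite{FH}. In this proof a dot stands for $\de_t+U^-\cdot\nabla$. The field $U^-\Div\xi+A\xi-(U^-\cdot\nabla)\xi$ is divergence free and compactly supported in $\Omega$, so its flux through $\Gamma$ is zero. The last integral over $\Gamma$ in \eqref{rel1} therefore equals
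\begin{equation}\label{rel2}
\int_\Gamma\big(n\cdot A(n-\xi)+n\cdot\dot\xi\big)=\int_\Gamma\big((n-\xi)\cdot A(n-\xi)+(n-\xi)\cdot(\dot\xi+A^T\xi)+\xi\cdot\dot\xi\big).
\end{equation}
Since $\dot b=0$ on $\Gamma_s$, we have $\dot b=ab$ on the support of $\xi$, with $a$ smooth. Consequently
\[
\dot\xi+A^T\xi=\chi_0'(b)\,ab\,\nabla b+\chi_0(b)\nabla(ab)=a\xi+O(|\beta|),\qquad \xi\cdot\dot\xi=\chi_0(b)\chi_0'(b)\,ab=O(\beta^2).
\]
Also $(n-\xi)\cdot\xi=(1-|\xi|^2)-(1-\xi\cdot n)$. By \eqref{coerc}, the absolute value of \eqref{rel2} is at most $C\Ei$.
\end{proof}

\subsection{Correction of the strong solution}\label{ss:cor}

It remains to estimate $\W$. As the interface is only $C^1$ in time, we work on smooth inner approximations of $\Omega^+(t)$.

\begin{Lemma}\label{l:dom}
For large $m\in\mathbb N$ there are smooth families of domains $D_m(t)\subset\Omega^+(t)$, $t\in[0,T]$, with $S_m(t)=\de D_m(t)\cap\Omega\subset\Omega^+(t)$, outer normals $n_m$ and normal velocities $V_m$, such that the following holds.
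\begin{itemize}
\item[(a)] The set $\Omega^+(t)\setminus D_m(t)$ lies within distance $C/m$ of $\Gamma(t)$, and $S_m(t)\to\Gamma(t)$ in $C^1$ uniformly in $t$. The surfaces $S_m(t)$ are bounded in $C^{1,\alpha}$, and $|V_m|\le C$.
\item[(b)] The second fundamental form of $S_m(t)$ is bounded by a function $K_m(t)\ge1$, and $K_m\to C(1+K)$ in $L^1(0,T)$.
\item[(c)] For a.e. $t$, almost every point of $S_m(t)$ is a Lebesgue point of $u(t)$ and $R(t)$, and
\[
\eps_m:=\int_0^T\!\!\int_{S_m}\big(|u\cdot n_m-V_m|+|Rn_m|\big)\to0.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Cover $\Sigma$ by finitely many open sets in which $\Omega^+$ has the form $\{z<h(t,y)\}$, in suitable orthonormal coordinates. Glue the functions $h(t,y)-z$ and the constants $\pm1$ by a smooth partition of unity. This gives a function $\Phi$ as in \eqref{Phi} which is locally constant near $\de\Omega$ and satisfies $\|\nabla^2\Phi(t)\|_{L^\infty}\le C(1+K(t))$. Extend it in time by reflection. Let $\Phi_m$ be a space-time mollification, at a scale tending to zero, with $\|\Phi_m-\Phi\|_{C^1}\le\frac1{4m}$. For any $c\in(\frac1{3m},\frac2{3m})$ the sets $D_m=\{\Phi_m>c\}$ satisfy (a) and (b), where $K_m$ is a mollification of $C(1+K)$.

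By the coarea formula, the Lebesgue point property holds for a.e. such $c$, and the integral of $\eps_m$ with respect to $c$ is at most
\[
\int_{\{0<\Phi<1/m\}}\big(|D_u\Phi_m|+|R\nabla\Phi_m|\big)\le\int_{\Sigma_{C/m}}\big(|D_u\Phi|+|R\nabla\Phi|\big)+\frac C{m^2}.
\]
This is $o(1/m)$ by \eqref{trace}, so a suitable choice of $c$ gives (c).
\end{proof}

From here to the end of Section \ref{ss:proof} we write $D,S,n,V$ for $D_m,S_m,n_m,V_m$, and $U,P,F,\vr$ for $U^+,P^+,F^+,\vr_+$. We define $\B_m$ by \eqref{Bdef} with $D$ in place of $\Omega^+$, and we put $\E_m=\Ek+\Ei[D]+\Ev[D]$. By (a), $\E_m\to\E$ uniformly in time. Mollifying $u$ near $S$ and using (c), we get for a.e. $t$
\begin{equation}\label{gauss}
\int_Du\cdot\nabla\theta=\int_S(u\cdot n)\,\theta\qquad\text{for all }\theta\in C^1(\overline D).
\end{equation}

The corrector $\phi(t)$ is the solution, with zero mean on each component, of
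\[
\Delta\phi=0\ \text{ in }D(t),\qquad\de_n\phi=-J\cdot n\ \text{ on }\de D(t).
\]
It is smooth in $(t,x)$ up to the boundary. The corrected jump
\[
X=J+\nabla\phi
\]
is divergence free and tangent to $\de D$. Since $\int_D|\nabla\phi|^2=-\int_DJ\cdot\nabla\phi$, estimate \eqref{Yest} gives
\begin{equation}\label{phiL2}
\|\nabla\phi\|_{L^2(D)}\le\mu\,\Ei[D]^{1/2}+C_\mu\Ev[D]^{1/2}\qquad\text{for all }\mu>0.
\end{equation}
The next lemma is proved in Section \ref{app:phi}. We use the notation $\ell(r)=\log(2+1/r)$.

\begin{Lemma}\label{l:phi}
For $x\in D(t)$ we have $|\nabla\phi(x)|\le C$ and $|\nabla^2\phi(x)|\le CK_m(t)\,\ell(\dist(x,S))$.
\end{Lemma}

The following lemma expresses the absence of friction between the fluids.

\begin{Lemma}\label{l:slip}
For a.e. $\tau$ we have $|\B_m[X]|\le C\eps_m$.
\end{Lemma}

\begin{proof}
The field $\mathbf 1_DX$ is divergence free in $\Omega$. Cut it off to a thin fixed collar of $\de\Omega$ and correct the divergence there by the Bogovski\u\i\ operator. This gives $\mathbf 1_DX=Z_1+Z_2$, where $Z_1$ is a smooth test function supported in the collar and $Z_2$ vanishes near $\de\Omega$. We use in \eqref{mom} the sum of $Z_1$ and a spatial mollification of $Z_2$. For a small mollification scale its support does not meet $\Sigma\cup Q^-$, so the capillary term is zero. We have
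\[
\de_t(\mathbf 1_DX)=\mathbf 1_D\de_tX+VX\,\mathcal H^{d-1}|_S,\qquad\nabla(\mathbf 1_DX)=\mathbf 1_D\nabla X-X\otimes n\,\mathcal H^{d-1}|_S.
\]
Away from $S$ the test functions converge in $C^1$. Near $S$ the fields $u$ and $R$ are bounded, and by (c) the mollifications of $u$, $u\otimes u$ and $R$ converge a.e. on $S$. In the limit we obtain
\[
\B_m[X]=\int_0^\tau\!\!\int_S\big(\vr(V-u\cdot n)\,u\cdot X-X\cdot Rn\big).
\]
The claim follows because $X$ is bounded, by Lemma \ref{l:phi}.
\end{proof}

The main step is to estimate the material derivative $\dot\phi=\de_t\phi+U\cdot\nabla\phi$ of the corrector.

\begin{Lemma}\label{l:key}
There is $\delta_1>0$ such that, for large $m$, a.e. $t$ and all $\delta\in(0,\delta_1]$,
\[
\Big|\int_Dw\cdot\nabla\dot\phi\Big|\le CK_m\,\ell(\delta)(\E_m+\delta)+C\|u\cdot n-V\|_{L^2(S)}.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: differentiating the tangency condition.} Let $\Lie Z=\de_tZ+(U\cdot\nabla)Z-(Z\cdot\nabla)U$. For smooth $\theta=\theta(x)$ we have $\int_{D(t)}X\cdot\nabla\theta=0$ at all times. Hence $\int_D\de_tX\cdot\nabla\theta=-\int_SV\,X\cdot\nabla\theta$. Moreover,
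\[
\big((U\cdot\nabla)X-(X\cdot\nabla)U\big)\cdot\nabla\theta=\Div\big((X\cdot\nabla\theta)U-(U\cdot\nabla\theta)X\big).
\]
It follows that
\begin{equation}\label{lie}
\int_D\Lie X\cdot\nabla\theta=-\int_S(V-U\cdot n)\,X\cdot\nabla\theta.
\end{equation}
The same computation applies to $J$ on $\Omega_s^+(t)$ and on $\Omega$, and there the right-hand side vanishes. Thus $\Lie J$ is divergence free and tangent to $\Gamma_s$ and $\de\Omega$. Finally, direct differentiation gives
\begin{equation}\label{dotphi}
\nabla\dot\phi=\Lie X-\Lie J+(\nabla U+\nabla U^T)\nabla\phi.
\end{equation}

\emph{Step 2: the gradient part of $w$.} The function $f=w\cdot n$ is bounded on $S$. By \eqref{gauss}, the orthogonal projection of $w$ onto gradients in $L^2(D)$ is $\nabla\psi$, where $\psi$ is harmonic, $\de_n\psi=f$ on $S$, and $\de_n\psi=0$ on $\de D\cap\de\Omega$. In particular $\|\nabla\psi\|^2_{L^2(D)}\le C\E_m$. If $f$ is smooth, the Rellich identity
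\begin{equation}\label{rellich}
\int_{\de D}\Big(\de_n\psi\,Z\cdot\nabla\psi-\frac12|\nabla\psi|^2Z\cdot n\Big)=\int_D\Big(\nabla\psi\otimes\nabla\psi:\nabla Z-\frac12|\nabla\psi|^2\Div Z\Big)
\end{equation}
holds for all $Z\in C^1(\overline D)$.

Fix a smooth field $\nu(t,x)$, independent of $m$ and vanishing near $\de\Omega$, which is uniformly close to $-\nabla\Phi/|\nabla\Phi|$ near $\Sigma$. Then $\nu\cdot n\ge\frac12$ on $S$ for large $m$. As in \cite{JK}, the choice $Z=\nu$ gives
\[
\|\nabla\psi\|_{L^2(S)}\le C\big(\|f\|_{L^2(S)}+\|\nabla\psi\|_{L^2(D)}\big)\le C\|f\|_{L^2(S)}.
\]
Now approximate our $f$ in $L^2(S)$ by smooth compatible Neumann data. We see that $\nabla\psi$ has a trace with $\|\nabla\psi\|_{L^2(S)}\le C$, that \eqref{rellich} remains true, and that \eqref{lie} holds with $\theta=\psi$.

We have $\int_Dw\cdot\nabla\dot\phi=\int_D\nabla\psi\cdot\nabla\dot\phi$, and we insert \eqref{dotphi}. By \eqref{Yest} with $Y=\Lie J$ and by \eqref{phiL2}, the last two terms of \eqref{dotphi} contribute at most $C\E_m$. To the first term we apply \eqref{lie}, noting that $V-U\cdot n=f+(V-u\cdot n)$. This yields
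\begin{equation}\label{key1}
\Big|\int_Dw\cdot\nabla\dot\phi\Big|\le\Big|\int_S\de_n\psi\,X\cdot\nabla\psi\Big|+C\E_m+C\|u\cdot n-V\|_{L^2(S)}.
\end{equation}

\emph{Step 3: the cancellation.} Near $\Sigma$ we have $-\nu\cdot\nabla\Phi_m\ge c$. So there is $\delta_1>0$ such that, for $x\in\overline D$ and $0<s\le\delta_1$, the point $x-s\nu(x)$ lies in $\overline D$ at distance at least $cs$ from $S$. By Lemma \ref{l:phi}, the field $Z(x)=X(x-\delta\nu(x))$ satisfies
\[
|\nabla Z|\le CK_m\ell(\delta),\qquad|Z-X|\le CK_m\int_0^\delta\ell(cs)\,ds\le CK_m\,\delta\,\ell(\delta).
\]
We use this field in \eqref{rellich}. Since $Z=X$ near $\de\Omega$, the wall does not contribute. Since $X\cdot n=0$ on $S$, we obtain
\[
\Big|\int_S\de_n\psi\,X\cdot\nabla\psi\Big|\le C\|\nabla Z\|_{L^\infty}\|\nabla\psi\|_{L^2(D)}^2+C\|Z-X\|_{L^\infty}\|\nabla\psi\|^2_{L^2(S)}\le CK_m\ell(\delta)(\E_m+\delta).
\]
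Together with \eqref{key1}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wsu}}\label{ss:proof}

Let $\W_m=-\B_m[J]-\int_0^\tau\!\int_DJ\cdot\nabla P$. By Lemma \ref{l:dom}(a), $\W_m\to\W(\tau)$. We write $J=X-\nabla\phi$ and use Lemma \ref{l:slip} and $\int_DX\cdot\nabla P=0$ to get
\[
\W_m=\B_m[\nabla\phi]+\int_0^\tau\!\!\int_D\nabla\phi\cdot\nabla P+O(\eps_m).
\]
By \eqref{gauss}, the transport theorem and the bound $|\nabla\phi|\le C$,
\[
\Big[\int_DU\cdot\nabla\phi\Big]_0^\tau=\int_0^\tau\!\!\int_DD_u(U\cdot\nabla\phi)+O(\eps_m).
\]
Since $w=0$ at time zero, it follows that
\[
\B_m[\nabla\phi]=\int_{D(\tau)}\vr w\cdot\nabla\phi+\int_0^\tau\!\!\int_D\big(\vr(D_uU-g)\cdot\nabla\phi-\vr w\cdot D_u\nabla\phi-\nabla^2\phi:R\big)+O(\eps_m).
\]
We insert \eqref{res} and the identity $w\cdot D_u\nabla\phi=w\cdot\nabla\dot\phi-(w\cdot\nabla)U\cdot\nabla\phi+w\otimes w:\nabla^2\phi$. The pressure cancels in $\W_m$, and we arrive at
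\begin{equation}\label{Wm}
\W_m=\int_{D(\tau)}\vr w\cdot\nabla\phi+\int_0^\tau(\mathcal I_1+\mathcal I_2+\mathcal I_3)+O(\eps_m),
\end{equation}
where
\[
\mathcal I_1=\int_D\big(F+2\vr(w\cdot\nabla)U\big)\cdot\nabla\phi,\quad \mathcal I_2=-\int_D\nabla^2\phi:(\vr w\otimes w+R),\quad \mathcal I_3=-\vr\int_Dw\cdot\nabla\dot\phi.
\]

By \eqref{phiL2} with $\mu$ small, the first term in \eqref{Wm} is at most $\frac12(\Ek+\Ei[D])+C\Ev[D]$, evaluated at time $\tau$. By \eqref{res} and \eqref{phiL2}, $|\mathcal I_1|\le C\E_m$. For $\mathcal I_2$ we may assume $\delta_1<\delta_0/2$, so that $w$ and $R$ are bounded on the layer $\{\dist(x,S)<\delta\}$. The integral of $\ell(\dist(x,S))$ over this layer is at most $C\delta\ell(\delta)$. Outside the layer, $|\nabla^2\phi|\le CK_m\ell(\delta)$. Hence
\[
|\mathcal I_2|\le CK_m\ell(\delta)(\E_m+\delta).
\]
The term $\mathcal I_3$ is estimated in Lemma \ref{l:key}. Since $u\cdot n-V$ is bounded on $S$, the time integral of the last term in that lemma is at most $C\eps_m^{1/2}$.

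These estimates hold at each fixed time, so $\delta$ may be any measurable function of $t$ with values in $(0,\delta_1]$ and a positive lower bound. Letting $m\to\infty$, we get
\[
\W(\tau)\le\frac12\big(\Ek(\tau)+\Ei(\tau)\big)+C\Ev(\tau)+C\int_0^\tau(1+K)\,\ell(\delta)(\E+\delta).
\]
Proposition \ref{p:rel} now gives $\E(\tau)\le C\int_0^\tau(1+K)\ell(\delta)(\E+\delta)$. We take
\[
\delta(t)=\delta_1\,\frac{\E(t)+\lambda}{\|\E\|_{L^\infty(0,T)}+1},\qquad0<\lambda<1,
\]
and let $\lambda\to0$. This yields
\[
\E(\tau)\le C\int_0^\tau(1+K)\,\E\,\ell(\E)\qquad\text{for a.e. }\tau.
\]
The function $s\ell(s)$ is increasing and $\int_0^1ds/(s\ell(s))=\infty$. By \eqref{crit} and Osgood's lemma, $\E=0$ a.e. Since $\Ev$ is continuous in time, $\Omega^+(t)=\Omega_s^+(t)$ for all $t$. Then $\Ek=0$ gives $u=U^\pm$ and $R=0$. \qed

\subsection{Proof of Theorem \ref{thm:holder}}

We work in finitely many charts in which $\Omega^+=\{z<h(t,y)\}$, $y\in\R^{d-1}$. All estimates below are interior estimates, uniform in time. Put $\mathcal A(p)=p/\sqrt{1+|p|^2}$, so that $\kappa=-\Div\mathcal A(\nabla h)$. We claim that, for $0<a\le\gamma$ with $a\ne\frac12$,
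\begin{equation}\label{claim}
\nabla h(t)\text{ bounded in }C^a\quad\Longrightarrow\quad\kappa(t)\text{ bounded in }C^{a'-1},\qquad a'=\min\{2a,a+\tfrac12\}.
\end{equation}
For $s<0$, $C^s$ denotes the H\"older--Zygmund space.

Fix $(t_0,y_0)$ and a cube $B$ with center $y_0$ and small side $r$. Let $z=l(y)$ be the tangent plane to the graph of $h(t_0)$ at $y_0$, and let $p_0=\nabla l$. By \eqref{cont} and \eqref{holder}, $\de_th=u^+\cdot(-\nabla h,1)$ is bounded in $C^a$ with respect to $y$. So for $|t-t_0|\le r^{3/2}$ we have on $B$
\begin{equation}\label{osc}
\operatorname{osc}\big(h(t)-h(t_0)\big)\le Cr^{3/2+a},\qquad|\nabla h(t)-p_0|\le Cr^a,\qquad|h(t)-l|\le r.
\end{equation}
The second bound follows by interpolation between the first one and the $C^{1,a}$ bound.

Let $\zeta\in C_c^2(B)$ be orthogonal to affine functions, with $|\nabla^i\zeta|\le r^{-i}$ for $i\le2$. Integrating in one variable after another, we can write $\zeta=\Div G_0$ with $G_0\in C^2_c(B)$ and $|\nabla^iG_0|\le Cr^{1-i}$ for $i\le2$. Let $\chi$ be a cutoff function equal to one on $[-2,2]$, and put
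\[
G(y,z)=G_0(y)\,\chi\Big(\frac{z-l(y)}r\Big),\qquad\varphi=(-\de_zG,\Div_yG).
\]
The field $\varphi$ is divergence free, its support has diameter at most $Cr$, and $|\varphi|+r|\nabla\varphi|\le C$. Near the interface it equals $\zeta e_d$. The capillary integral in \eqref{mom} is thus $\mathcal K(t)=\int_B\mathcal A(\nabla h(t))\cdot\nabla\zeta$. By the divergence theorem and the orthogonality of $\zeta$,
\[
\int_{\Omega^\pm}\varphi=\pm\int_B(y,h)\,\zeta=O(r^{d+a}),\qquad\int_{\Omega^\pm}\nabla\varphi=\pm\int_B\zeta\,e_d\otimes(-\nabla h,1)=O(r^{d-1+a}).
\]
On the support of $\varphi$, the velocity of each fluid differs by $O(r^\gamma)$ from a bounded function of time. Therefore
\[
\int_\Omega\vr u\cdot\varphi=O(r^{d+a}),\qquad\int_\Omega\vr(u\otimes u:\nabla\varphi+g\cdot\varphi)=O(r^{d-1+a}).
\]
Apply \eqref{mom} on an interval of length at least $\frac12r^{3/2}$ contained in $\{|t-t_0|\le r^{3/2}\}$. It shows that the mean of $\mathcal K$ over this interval is $O(r^{d-1}r^{a-1/2})$. On the other hand, Taylor's formula, an integration by parts and \eqref{osc} give
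\[
\mathcal K(t)-\mathcal K(t_0)=\int_B\mathcal A'(p_0)\nabla\big(h(t)-h(t_0)\big)\cdot\nabla\zeta+O(r^{d-1}r^{2a-1})=O\big(r^{d-1}(r^{a-1/2}+r^{2a-1})\big).
\]
Hence $|\langle\kappa(t_0),\zeta\rangle|=|\mathcal K(t_0)|\le Cr^{d-1}r^{a'-1}$. We may take for $\zeta$ compactly supported $C^2$ wavelets. The wavelet characterization of H\"older--Zygmund spaces \cite{Me} then gives \eqref{claim}.

Suppose that $a<\frac12$. By \eqref{claim}, we have locally $\Div\mathcal A(\nabla h)=\Div H$ with $H\in C^{2a}$. For a small vector $e$, the difference $h(\cdot+e)-h$ solves a linear, uniformly elliptic equation in divergence form with $C^a$ coefficients and right-hand side $\Div(H(\cdot+e)-H)$. The interior $W^{1,q}$ estimate \cite{GM} gives
\[
\|\nabla h(\cdot+e)-\nabla h\|_{L^q}\le C_q|e|^{2a}\qquad\text{for all }q<\infty.
\]
By embedding, $\nabla h$ is bounded in $C^{a''}$ for every $a''<2a$. Starting from a small $a\le\alpha$, we reach some $a\in(\frac12,\gamma]$ in finitely many steps. Then \eqref{claim} says that $\kappa$ is bounded in $C^{a-1/2}$, and Schauder theory \cite{GM} bounds $h(t)$ in $C^{2,a-1/2}$. Thus $K$ is bounded, and Theorem \ref{thm:wsu} applies. \qed

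\section{Non-uniqueness}\label{s:non}

It suffices to prove Theorem \ref{thm:non} for $d=2$, since a planar solution extends to higher dimensions as a function of $(x_1,x_d)$. We write $(x,z)$ for the coordinates. After a reflection in $x$ we may assume $a_+<a_-$. The interface will be a graph, with
\[
\Omega^+=\{z<h(t,x)\},\qquad\kappa=-\de_x\big(h_x/\sqrt{1+h_x^2}\big).
\]
We first construct a measure-valued solution whose Reynolds stress is continuous and vanishes on the interface.

\subsection{Capillary waves and form drag}

Fix an integer $N\ge4$ with $N(1-\alpha)\ge1$. A constant $\Lambda\ge1$ will be chosen below. Put
\[
t_j=2^{-j},\qquad k_j=t_j^{-N},\qquad\eps_j=\frac{\Lambda}{k_jt_j}=\Lambda t_j^{N-1}\qquad(j\ge j_0).
\]
We describe the solution on one interval $[t_j,2t_j]$ and write $k=k_j$, $\eps=\eps_j$. Fix $\eta\in C_c^\infty(1,2)$ with $\int\eta^2=1$, and let $\vartheta(t)=\int_1^{t/t_j}\eta^2$. The interface is a wave with slope of order $\eps$:
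\begin{equation}\label{wave}
h(t,x)=\frac\eps k\,\eta\Big(\frac t{t_j}\Big)\cos\big(k(x-ct)\big),\qquad\text{where}\quad\vr_+(c-a_+)^2+\vr_-(c-a_-)^2=\sigma k.
\end{equation}
We take $j_0$, depending on $\Lambda$, so large that for all $j\ge j_0$ the dispersion relation in \eqref{wave} has a real root $c=O(k^{1/2})$, and
\begin{equation}\label{small}
|h|\le\tfrac14,\qquad 2\Lambda\eps k^{1/2}=2\Lambda^2t_j^{N/2-1}\le1.
\end{equation}

Let $s=z-h(t,x)$. For a smooth function $f(t,x,s)$ in one of the fluids, we write $f=\OO(A)$ if
\[
|\de_x^i\de_s^lf|\le C_{il}\,A\,k^{i+l}e^{-k|s|/2}\qquad\text{for all }i,l\ge0.
\]
For functions of $(t,x)$ alone the exponential factor is omitted. \emph{The constants here do not depend on $j$ or $\Lambda$.} For example, $h=\OO(\eps/k)$ and $h_t=\OO(\eps k^{1/2})$. Let
\[
E_k(s)=\chi(s)e^{-k|s|},
\]
where $\chi\in C_c^\infty(-\frac12,\frac12)$ equals one on $[-\frac14,\frac14]$.

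\medskip\noindent\emph{The velocity.} Let $f^\pm(t,\cdot)$ be the primitive in $x$, with zero mean, of $-(h_t+a_\pm h_x)$. Put
\begin{equation}\label{M}
M(t)=\Lambda\sum_{i>j}\eps_i^2+\Lambda\eps^2\vartheta(t),\qquad\text{so that}\quad4^{1-N}\Lambda\eps^2\le M\le2\Lambda\eps^2,\quad M'=\eps^3k\,\eta^2(t/t_j).
\end{equation}
In $\Omega^\pm(t)$ we define
\[
v=a_\pm e_1+v',\qquad v'=\nabla^\perp\Psi^\pm,\qquad\Psi^\pm=f^\pm E_k(s)+\frac{M}{\vr_\pm}\big((1-\vartheta)E_{2^Nk}(s)+\vartheta E_k(s)\big),
\]
where $\nabla^\perp=(\de_z,-\de_x)$ in the Cartesian variables. The first term of $\Psi^\pm$ is the wave. The second is a shear layer that stores the transferred momentum.

On the interface $\Psi^\pm=f^\pm+M/\vr_\pm$. Hence $v\cdot(-h_x,1)=-a_\pm h_x-f^\pm_x=h_t$, which is the kinematic condition, and
\begin{equation}\label{impulse}
\int_{\Omega^\pm}\vr_\pm v_1'=\pm2\pi M.
\end{equation}
By \eqref{small} and \eqref{M}, $M\le\eps k^{-1/2}$. Thus $\Psi^\pm=\OO(\eps k^{-1/2})$ and $v'=\OO(\eps k^{1/2})$.

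\medskip\noindent\emph{The pressure.} On the interface we prescribe the values
\[
q^+=\vr_+k(c-a_+)^2h+2\eps k\,h_x,\qquad q^-=q^+-\sigma\kappa.
\]
Since $\kappa=k^2h+\OO(\eps^3k)$, the dispersion relation gives
\begin{equation}\label{q}
q^\pm=\pm\vr_\pm k(c-a_\pm)^2h+\OO(\eps^2k).
\end{equation}
Since $hh_x$ and $\kappa h_x$ have zero mean, the form drag is
\begin{equation}\label{form}
\int_\T q^\pm h_x\,dx=2\eps k\int_\T h_x^2\,dx=2\pi M'.
\end{equation}

\begin{Lemma}\label{l:res}
There are smooth functions $\varpi^\pm(t)$ such that the pressure $\Pi=q^\pm E_k(s)+\varpi^\pm(1-E_k(s))$ and the residual $H=\vr_\pm(\de_tv+(v\cdot\nabla)v)+\nabla\Pi$ satisfy
\[
H=\OO(\eps^2k^2),\qquad\int_{\Omega^\pm(t)}H=0.
\]
\end{Lemma}

\begin{proof}
Take first $\varpi^\pm=0$. Let $D_\pm=\de_t+a_\pm\de_x$ in the Cartesian variables. Then
\[
H=\vr_\pm\nabla^\perp D_\pm\Psi^\pm+\nabla\Pi+\vr_\pm(v'\cdot\nabla)v',
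\]
and the last term is $\OO(\eps^2k^2)$. The derivative $D_\pm\Psi^\pm$ has three contributions.
\begin{itemize}
\item The derivative of $s$ gives $-(D_\pm h)\,\de_s\Psi^\pm=\OO(\eps^2k)$.
\item The derivatives of $M$ and $\vartheta$ give $\OO(\Lambda\eps^2/t_j)=\OO(\eps^3k)$.
\item We have $f^\pm=(c-a_\pm)h-\eps k^{-2}t_j^{-1}\eta'(t/t_j)\sin(k(x-ct))$ and $1/t_j\le\eps k$. Hence $D_\pm f^\pm=-(c-a_\pm)^2h_x+\OO(\eps^2k)$.
\end{itemize}
Together with \eqref{q}, this shows that
\[
D_\pm\Psi^\pm=-(c-a_\pm)^2h_xE_k+\OO(\eps^2k),\qquad\Pi=\pm\vr_\pm k(c-a_\pm)^2hE_k+\OO(\eps^2k).
\]
Both functions are $\OO(\eps k)$. Taking their $x$-derivatives at fixed $s$ instead of fixed $z$ thus causes an error $\OO(\eps^2k^2)$. Using $h_{xx}=-k^2h$, we find
\[
H=\vr_\pm(c-a_\pm)^2\,(E_k'\mp kE_k)\,(-h_x,\pm kh)+\OO(\eps^2k^2).
\]
In $\Omega^\pm$ we have $E_k'\mp kE_k=\chi'(s)e^{-k|s|}=\OO(1)$. The first term is therefore $\OO(\eps k)$, and $\eps k\ge1$. So $H=\OO(\eps^2k^2)$.

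By the kinematic condition, \eqref{impulse} and \eqref{form},
\[
\int_{\Omega^\pm}H_1=\frac d{dt}\int_{\Omega^\pm}\vr_\pm v_1\mp\int_\T q^\pm h_x=0.
\]
The integral of $H_2$ is $O(\eps^2k)$, and $\int_{\Omega^\pm}\nabla(1-E_k(s))=\mp2\pi e_2$. A unique $\varpi^\pm=O(\eps^2k)$ therefore makes the whole integral vanish. This choice changes $H$ by $\OO(\eps^2k^2)$.
\end{proof}

The next lemma is proved in Section \ref{app:div}.

\begin{Lemma}\label{l:div}
Let $H=\OO(Ak)$ be a vector field in $\Omega^\pm(t)$ that is $2\pi/k$-periodic in $x$, is supported in $\{|s|\le\frac12\}$, and has zero integral. Then there is a symmetric tensor $\St=\OO(A)$, supported in $\{|s|\le\frac12\}$, such that $\Div\St=H$ and $\St=0$ on $\Gamma(t)$. It depends linearly on $H$, and it is smooth in $t$ if $H$ is.
\end{Lemma}

\subsection{Proof of Theorem \ref{thm:non}}

Apply Lemma \ref{l:div} to $-H$, with $H$ from Lemma \ref{l:res}. In each fluid we obtain
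\begin{equation}\label{sub}
\vr_\pm\big(\de_tv+(v\cdot\nabla)v\big)+\nabla\Pi+\Div\St=0,\qquad\St=\OO(\eps^2k).
\end{equation}
On the interface $\St=0$, and the values of $\Pi$ on the two sides differ by $q^+-q^-=\sigma\kappa$.

Near both ends of $[t_j,2t_j]$ the functions $h,\Pi,\St$ vanish and $v$ is a stationary shear flow. Since $2^Nk_j=k_{j+1}$, these shear flows agree at the common endpoint of consecutive intervals. For $t\ge2t_{j_0}$ we keep the last shear flow. This defines $(h,v,\Pi,\St)$ for all $t>0$, smooth in each fluid up to the interface.

As $j\to\infty$, both $\eps_j$ and $\eps_jk_j^{1/2}$ tend to zero. So $h$ extends by zero to a $C^1$ function at $t=0$, and $v'$ and $\St$ tend to zero uniformly. Moreover,
\[
\|h_x\|_{C^\alpha}\le C\eps k^\alpha=C\Lambda t_j^{N(1-\alpha)-1}\le C\Lambda,\qquad|h_{xx}|\le C\eps k\le C\Lambda/t.
\]
This proves (i).

Let $R_0=\St+2|\St|\I$. At each point $R_0$ is either zero or positive definite. Let $-\mathcal D(t)$ be the left-hand side of \eqref{energy} for $(\Gamma,v,R_0)$. The volumes of the fluids are constant, so \eqref{impulse} gives
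\[
-\mathcal D=-2\pi(a_--a_+)M+\frac12\int_\Omega\big(\vr|v'|^2+\tr R_0\big)+\sigma\int_\T\big(\sqrt{1+h_x^2}-1\big).
\]
On $[t_j,2t_j]$ the last two terms are at most $C_0\eps^2$, with $C_0$ independent of $j$ and $\Lambda$. By \eqref{M},
\[
\mathcal D\ge\big(2\pi(a_--a_+)4^{1-N}\Lambda-C_0\big)\eps^2.
\]
We now fix $\Lambda$ so large that $\mathcal D(t)>0$ for all $t>0$. The function $\mathcal D$ is continuous and tends to zero as $t\to0$. Take $\theta=\theta(z)\ge0$ smooth, supported in $(\frac34,1)$, with $\int_\Omega\theta=1$, and put
\[
R=R_0+\mathcal D\theta\,\I,\qquad p=\Pi-2|\St|-\mathcal D\theta.
\]
Then $p\I+R=\Pi\I+\St$. Multiplying \eqref{sub} by a test function, integrating over $[t_j,\tau]$ and letting $j\to\infty$, we obtain \eqref{mom}. The stress $R$ is continuous on $[0,T]\times\overline\Omega$ and vanishes on $\Sigma$. Hence $(\Gamma,v,R)$ is a measure-valued solution, with equality in \eqref{energy}.

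It remains to remove $R$. We use the following form of convex integration, which is derived in Section \ref{app:ci}.

\begin{Lemma}\label{l:ci}
Let $O\subset\R\times\T^2$ be nonempty, bounded and open. Let $v$ and $\mathsf R$ be bounded and continuous on $O$, with $\mathsf R$ symmetric and positive definite. Then there are infinitely many divergence free fields $\omega$, vanishing outside $O$ and satisfying $|\omega|\le3(\tr\mathsf R)^{1/2}$ in $O$, such that
\[
\mathbb M=\mathbf 1_O\big((v+\omega)\otimes(v+\omega)-v\otimes v-\mathsf R\big)
\]
satisfies $\de_t\omega+\Div\mathbb M=0$ in the sense of distributions on $\R\times\T^2$, and $\int_{\T^2}\tr\mathbb M=0$ for a.e. $t$.
\end{Lemma}

We apply the lemma with $\mathsf R=R/\vr_\pm$ on the sets $O^\pm=Q^\pm\cap\{R\ne0\}$, taking $\omega^\pm=0$ if the set is empty. The set $O^-$ is nonempty because $\mathcal D>0$. Put $u=v+\omega^++\omega^-$. Each $\omega^\pm$ is divergence free and vanishes outside $Q^\pm$, so \eqref{cont} is preserved. Adding the equations for $\vr_\pm\omega^\pm$ to the equation for $v$, we get \eqref{mom} without Reynolds stress. In the same way we get the Euler equations in $Q^\pm$, in the sense of distributions, with the pressure $p$. The identity for $\tr\mathbb M$ gives (iii). Finally, $|u-v|\le C|R|^{1/2}$, and the right-hand side is continuous and vanishes on $\Sigma$. This gives \eqref{trace} and, since $p=q^\pm$ on the interface, property (ii). \qed

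\begin{Remark}\label{r:friction}
Condition \eqref{trace} cannot be omitted from Theorem \ref{thm:wsu}. Let $\vr_\pm=1$, $a_\pm=\mp1$ and $T=1$, and consider a subsolution of the type found in \cite{Sz}:
\[
v_1=\max\{-1,\min\{1,2z/t\}\},\qquad v_2=0,\qquad R=\frac{1-v_1^2}4\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
With the flat interface, it satisfies items 1--4 of Definition \ref{mvs}. So do the solutions obtained from it by applying Lemma \ref{l:ci} on each side. Here the shear stress $-\frac14$ acts across the interface, although \eqref{euler} allows only normal forces. The solutions of Theorem \ref{thm:non} do not have this defect.
\end{Remark}

\section{Appendix}\label{s:app}

\subsection{Proof of Lemma \ref{l:phi}}\label{app:phi}

We have $\|\nabla\phi\|_{L^2(D)}\le\|J\|_{L^2(D)}\le C$. At a fixed distance from $S$, the claim follows from the estimates for harmonic functions in the interior and near the smooth wall, where $\de_n\phi=0$. Near $S$ we use a Campanato iteration, cf. \cite{GM}.

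Let $x_0\in S$. In orthonormal coordinates centered at $x_0$, and in a ball of fixed radius, $D=\{z>h(y)\}$ with $h(0)=0$ and
\[
|\nabla h(y)|\le C\lambda(|y|),\qquad\lambda(r)=\min\{r^\alpha,K_mr\}\ge r\quad(r\le1).
\]
Put $v(y,z)=\phi(x)+J(x_0)\cdot x$, where $x=(y,z+h(y))$. The identity $\int_DX\cdot\nabla\theta=0$ becomes $\int_{\{z>0\}}(\nabla v+G)\cdot\nabla\theta=0$ for all $\theta$ supported in a ball $B_{r_1}$ of fixed radius, with
\[
|G|\le C\lambda(r)(1+|\nabla v|)\quad\text{in }B_r\cap\{z>0\},\qquad r\le r_1.
\]
After even reflection of $v$ we have $\Delta v=-\Div G$ in $B_{r_1}$, with the same bound on $G$. Let
\[
M_0(r)^2=\frac1{|B_r|}\int_{B_r}|\nabla v|^2,\qquad M_1(r)^2=\min_{c\in\R^d}\frac1{|B_r|}\int_{B_r}|\nabla v-c|^2.
\]
For a harmonic function, the expansion in homogeneous harmonic polynomials gives $M_0(r/2)\le M_0(r)$ and $M_1(r/2)\le\frac12M_1(r)$. The harmonic function $v_r$ that equals $v$ on $\de B_r$ satisfies $\|\nabla(v-v_r)\|_{L^2(B_r)}\le\|G\|_{L^2(B_r)}$. Therefore
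\[
M_0(r/2)\le M_0(r)+C\lambda(r)(1+M_0(r)),\qquad M_1(r/2)\le\tfrac12M_1(r)+C\lambda(r)(1+M_0(r)).
\]
Iterating the first inequality with $\lambda(r)\le r^\alpha$ gives $M_0(r)\le C$. The second, with $\lambda(r)\le K_mr$, shows that $M_1(r)/r$ grows by at most $CK_m$ when $r$ is halved. So $M_1(r)\le CK_m\,r\,\ell(r)$.

Now let $x\in D$ have a small distance $r$ from $S$, and let $x_0\in S$ be a nearest point. The ball $B(x,r)\subset D$ corresponds to a subset of $B_{Cr}$, on which $\nabla v=\nabla\phi+J(x_0)+O(K_mr|\nabla v|)$. Hence, on $B(x,r)$, the quadratic mean of $\nabla\phi$ is at most $C$, and its quadratic mean oscillation is at most $CK_mr\ell(r)$. The interior estimates for harmonic functions complete the proof. \qed

\subsection{Proof of Lemma \ref{l:div}}\label{app:div}

By reflection it suffices to treat the side $s>0$. In the variables $(x,s)$, the equation $\Div\St=H$ reads
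\[
\de_x\St_{11}+\de_s(\St_{12}-h_x\St_{11})=H_1,\qquad\de_x\St_{12}+\de_s(\St_{22}-h_x\St_{12})=H_2.
\]
Since $H$ has zero integral, there are $2\pi/k$-periodic functions $\mu_0,\mu_1$ of $x$, with zero mean, such that
\[
\de_x\mu_0=\int_0^\infty H_1\,ds,\qquad\de_x^2\mu_1=\int_0^\infty H_2\,ds+\de_x\Big(\int_0^\infty sH_1\,ds-h_x\mu_0\Big).
\]
They satisfy $\mu_0=\OO(A/k)$ and $\mu_1=\OO(A/k^2)$. Fix $b_0,b_1\in C_c^\infty(0,1)$ with $\int s^ib_l(s)\,ds=\delta_{il}$ for $i,l\in\{0,1\}$, and define
\begin{gather*}
\St_{11}=k\mu_0\,b_0(ks)+k^2\mu_1\,b_1(ks),\\
\St_{12}=h_x\St_{11}-\int_s^\infty(H_1-\de_x\St_{11}),\qquad\St_{22}=h_x\St_{12}-\int_s^\infty(H_2-\de_x\St_{12}).
\end{gather*}
Then $\Div\St=H$ and $\St=\OO(A)$, and $\St$ has the required support. Clearly $\St_{11}=0$ at $s=0$. Since $\int_0^\infty\St_{11}\,ds=\mu_0$, the equation for $\mu_0$ gives $\St_{12}=0$ there. Since $\int_0^\infty s\,\St_{11}\,ds=\mu_1$, we have
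\[
\int_0^\infty\St_{12}\,ds=h_x\mu_0+\de_x\mu_1-\int_0^\infty sH_1\,ds,
\]
and the equation for $\mu_1$ gives $\St_{22}=0$ at $s=0$. \qed

\subsection{Proof of Lemma \ref{l:ci}}\label{app:ci}

We use the Baire category argument and the oscillatory lemma of De Lellis and Sz\'ekelyhidi \cite{DS}. The form of the lemma with continuous coefficients is due to Donatelli, Feireisl and Marcati \cite{DFM}; see \cite{Fe} for the statement in two and three dimensions. In the plane it reads as follows.

\begin{quote}\itshape
Let $Q\subset\R\times\R^2$ be bounded and open. Let a vector field $\tilde v$, a symmetric trace free tensor $\mathbb W$ and a function $e\le\bar e$ be continuous on $Q$, with $\tilde v\otimes\tilde v-\mathbb W<e\I$. Then there are $\omega_i,\mathbb V_i\in C_c^\infty(Q)$, with $\mathbb V_i$ symmetric and trace free, such that
\begin{equation}\label{osclem}
\de_t\omega_i+\Div\mathbb V_i=0,\quad\Div\omega_i=0,\quad(\tilde v+\omega_i)\otimes(\tilde v+\omega_i)-\mathbb W-\mathbb V_i<e\I,
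\end{equation}
$\omega_i\rightharpoonup0$ in $L^2(Q)$, and $\liminf\int_Q|\omega_i|^2\ge c(\bar e)\int_Q(e-\frac12|\tilde v|^2)^2$, where $c(\bar e)>0$.
\end{quote}

Cover $O$, up to a null set, by countably many disjoint open cubes compactly contained in $O$. Choose them so small that on each one $|v-v_0|^2\le\tr\mathsf R$ for some constant vector $v_0$. It suffices to construct $\omega$ on one cube and to add the results. In the frame moving with velocity $v_0$, the cube becomes a bounded open set $Q$. Put
\[
\tilde v=v-v_0,\qquad e=\tfrac12(|\tilde v|^2+\tr\mathsf R),\qquad\mathbb W=\tilde v\otimes\tilde v+\mathsf R-e\I.
\]

Let $\mathcal X_0$ be the set of all $\omega\in C_c^\infty(Q)$ that satisfy \eqref{osclem} with some symmetric trace free $\mathbb V\in C_c^\infty(Q)$. It contains $0$, and the pairs $(\omega,\mathbb V)$ are uniformly bounded. The weak closure $\mathcal X$ of $\mathcal X_0$ in $L^2$ is a compact metrizable space. By convexity, its elements satisfy \eqref{osclem} with a bounded $\mathbb V$ vanishing outside $Q$ and with a non-strict inequality.

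The identity map from $\mathcal X$ to $L^2$ with the norm topology is of Baire class one, so its points of continuity are dense. Approximate such a point $\omega$ by elements of $\mathcal X_0$ and apply the oscillatory lemma at these elements. A diagonal argument shows that $|\tilde v+\omega|^2=2e$ a.e. The matrix $e\I+\mathbb W+\mathbb V-(\tilde v+\omega)\otimes(\tilde v+\omega)$ is then positive semidefinite and trace free, hence zero. This means that
\[
\mathbb V=(\tilde v+\omega)\otimes(\tilde v+\omega)-\tilde v\otimes\tilde v-\mathsf R\quad\text{in }Q.
\]
There are infinitely many such $\omega$, since they are nonzero and accumulate weakly at $0$. They satisfy
\[
|\omega|\le|\tilde v|+\sqrt{2e}\le(1+\sqrt2)(\tr\mathsf R)^{1/2}.
\]

In the original frame, $\de_t\omega+(v_0\cdot\nabla)\omega+\Div\mathbb V=0$ and $\mathbb M=\mathbb V+v_0\otimes\omega+\omega\otimes v_0$. Thus $\de_t\omega+\Div\mathbb M=0$. Finally, $\tr\mathbb M=2v_0\cdot\omega$ has zero spatial integral, because $\omega$ is divergence free and supported in a cube. \qed

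\end{document}
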